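\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\proofname}{{\bf Proof}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ls}{\lesssim}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf A short proof of the commutator estimates and\\[2mm]
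Poisson bounds for Dirichlet-to-Neumann operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\cN$ be the Dirichlet-to-Neumann operator of a second-order elliptic operator in
divergence form with H\"older continuous coefficients on a bounded open set of class
$C^{1+\kappa}$. We give short proofs of three theorems of ter Elst and Ouhabaz:\\
1) the $C^\nu$, $L_p$ and weak type $(1,1)$ estimates for the commutator $[\cN,M_g]$;\\
2) the $C^\nu$ and $L_p$ estimates for the harmonic lifting;\\
3) the Poisson bounds for the kernel of $e^{-t\cN}$.\\
The only regularity theory we quote consists of the classical $W^{1,q}$ and Schauder
estimates for operators without lower-order terms. The Poisson bounds come from a local
energy inequality and Gronwall's lemma. This needs neither commutators nor positivity,
so it also covers complex coefficients, a case which those authors left open.
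\end{abstract}

\section{Introduction and the main results}\label{S1}

Fix $d\ge2$ and $\kappa\in(0,1)$. Let $\Omega\subset\R^d$ be a bounded open set of class
$C^{1+\kappa}$, with boundary $\Gamma$ and outer normal $n$. Let $\bC=(c_{kl})$ be a matrix
and let $\bb=(b_k)$ and $\bc=(c_k)$ be vectors, all with entries in $C^\kappa(\Omega)$, and let
$c_0\in L_\infty(\Omega)$. The coefficients are complex valued, and there is a $\mu>0$ with
\[
\RRe\, \bC(x)\xi\cdot\overline\xi\ge\mu\,|\xi|^2 \qquad (x\in\Omega,\ \xi\in\C^d).
\]
The dot denotes the bilinear product on $\C^d$. On $H^1(\Omega)$ consider the form
\[
\fa(u,h)=\int_\Omega(\bC\nabla u+\bb\,u)\cdot\nabla\overline h
        +\int_\Omega(\bc\cdot\nabla u+c_0\,u)\,\overline h ,
\]
which belongs to the expression
$\cA u=-\divv(\bC\nabla u+\bb\,u)+\bc\cdot\nabla u+c_0u$.
We call $u$ {\bf harmonic} where $\cA u=0$. Let $A_D$ be the realisation of $\cA$ in
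$L_2(\Omega)$ with Dirichlet boundary conditions, and suppose that $0\notin\sigma(A_D)$.
These hypotheses are in force in the whole paper.

Each $\varphi\in H^{1/2}(\Gamma)$ is the trace of exactly one harmonic function
$\gamma\varphi\in H^1(\Omega)$, its {\bf harmonic lifting}. The
{\bf Dirichlet-to-Neumann operator} $\cN$ is the operator in $L_2(\Gamma)$ associated with
the form $\fb(\varphi,\psi)=\fa(\gamma\varphi,\gamma\psi)$ on $H^{1/2}(\Gamma)$. Note that
$\fb(\varphi,\Tr h)=\fa(\gamma\varphi,h)$ for all $h\in H^1(\Omega)$, so that
\begin{equation}\label{eN}
\fa(\gamma\varphi,h)=(\cN\varphi,\Tr h)_{L_2(\Gamma)}
\qquad(\varphi\in D(\cN),\ h\in H^1(\Omega)).
\end{equation}
Write $M_g$ for multiplication by $g|_\Gamma$. We prove the following three theorems.

\begin{thm}\label{tcom}
Let $g\in C^1(\R^d)$ with $\|\nabla g\|_{C^\kappa(\R^d)}\le1$. Then $M_g$ leaves $D(\cN)$
invariant and $[\cN,M_g]$ extends to a bounded operator $T$ on $L_2(\Gamma)$.
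Moreover, the following holds with bounds independent of $g$.
\begin{enumerate}
\item $T$ is bounded on $C^\nu(\Gamma)$ for all $\nu\in(0,\kappa]$.
\item $T$ extends consistently to a bounded operator on $L_p(\Gamma)$ for all $p\in(1,\infty)$.
\item $T$ is of weak type $(1,1)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{tlift}
The map $\gamma$ extends to a bounded operator from $L_1(\Gamma)$ into $L_1(\Omega)$.
This extension is bounded
\begin{enumerate}
\item from $C^\nu(\Gamma)$ into $C^\nu(\Omega)$ for all $\nu\in(0,1)$, and
\item from $L_p(\Gamma)$ into $L_p(\Omega)$ for all $p\in[1,\infty]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{tpoi}
For all $t>0$ the operator $e^{-t\cN}$ has a continuous kernel $K_t$. There are $c>0$ and
$\omega_0\in\R$ such that
\[
|K_t(z,w)|\le c\,t^{-(d-1)}\,e^{\omega_0t}\Big(1+\frac{|z-w|}{t}\Big)^{-d}
\qquad(t>0,\ z,w\in\Gamma).
\]
\end{thm}

These statements contain the three main theorems of ter Elst and Ouhabaz \cite{EO3}.
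There $\nu<\kappa$, and $g\in W^{2,\infty}(\R^d)$ has first and second derivatives bounded
by $1$, which bounds $\|\nabla g\|_{C^\kappa(\R^d)}$ by a dimensional constant.
Theorem~\ref{tpoi} is proved in \cite{EO3} when $\bC$, $\bb$ and $\bc$ are real, and the
complex case is posed there as an open problem. We know of no earlier proof of that case.

Poisson bounds for $\cN$ were first obtained on smooth domains, by pseudo-differential
methods, in \cite{EO1} and \cite{GG}. Commutator estimates on Lipschitz domains are due to
Kenig, Lin and Shen \cite{KLS} for the Laplacian and to Shen \cite{She} for real symmetric
H\"older continuous coefficients; see also Hofmann and Zhang \cite{HZ} for the half-space.
Shen's estimate is the starting point for the Poisson bounds on $C^{1+\kappa}$-domains in
\cite{EO2}, and for the off-diagonal bounds of order one on Lipschitz domains of Bechtel and
Ouhabaz \cite{BO}. The proof in \cite{EO3} passes through Morrey--Campanato estimates,
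Gaussian bounds for the derivatives of the heat kernel of $A_D$, Green function bounds,
smoothing of the coefficients and the Schwartz kernel of $\cN$. The Poisson bounds then
require in addition a positive principal eigenfunction, an invariance criterion,
extrapolation and an expansion of the $d$-fold commutator of $e^{-t\cN}$ with $M_g$.

None of these steps is needed below, and we use no result of \cite{EO2} or \cite{EO3}.
The proof has three parts.

First, two applications of the local Schauder estimate, linked by duality, show that
$\gamma$ is dominated by the kernel $\dist(x,\Gamma)\,|x-w|^{-d}$. This gives
Theorem~\ref{tlift}. Duality arguments of this type are standard for Green and Poisson
kernels of systems, see \cite{AL} and \cite{HK}.

Secondly, the function $g\,\gamma\varphi-\gamma(g\varphi)$ has zero trace and solves an
equation with H\"older data, and $[\cN,M_g]\varphi$ is its conormal derivative, up to sign and
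an explicit term. So the $C^\nu$-bound for the commutator is just a Schauder estimate. The
product rule behind this was used in \cite{KLS} and \cite{She}, in combination with Dahlberg's
bilinear estimate. The passage from $C^\nu$ to $L_2$ by Krein's lemma, and from there to $L_p$
by Calder\'on--Zygmund theory, is taken from \cite{EO3}.

Thirdly, we build the Poisson decay into a norm on $L_2(\Gamma)$. The local energy inequality
for $e^{-t\cN}$ has a single error term, a local $L_2$-norm of the harmonic lifting, and the
first part controls it by the same norm. Gronwall's lemma then gives the sharp decay at once,
and local regularity turns it into a pointwise bound. This is a non-local variant of Gaffney's
energy method \cite{Gaf}. It rests on the stability of polynomially decaying matrices under
products, as in \cite{Jaf}. For the use of holomorphy and elliptic regularity to bound
heat kernels, compare \cite{Aus}.

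Section~\ref{S2} fixes notation. In Section~\ref{S3} we state the classical estimates that we
quote, add the lower-order terms and localise. Theorems~\ref{tlift}, \ref{tcom} and \ref{tpoi}
are proved in Sections~\ref{S4}, \ref{S5} and \ref{S6}. The last two sections are independent
of each other.

\section{Notation}\label{S2}

We write $a\ls b$ if $a\le c\,b$, where $c$ may depend on $\Omega$, the coefficients and fixed
parameters such as exponents, but not on the functions, points, radii or times involved.
Radii range over a bounded interval $(0,R]$, and constants may depend on $R$. Set
$\delta(x)=\dist(x,\Gamma)$, $\Omega(x,r)=\Omega\cap B(x,r)$ and $\Gamma(x,r)=\Gamma\cap B(x,r)$.
We denote both volume and surface measure by $|\cdot|$. Then $|\Omega(x,r)|\approx r^d$ for
$x\in\overline\Omega$ and $|\Gamma(z,r)|\approx r^{d-1}$ for $z\in\Gamma$. The H\"older seminorm
on a set $E$ is $[u]_{\nu,E}$, and $\|u\|_{C^\nu(E)}=\sup_E|u|+[u]_{\nu,E}$. H\"older continuous
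functions are extended to the closure of their domain. Dyadic decomposition gives
\begin{align}
\int_\Gamma|x-w|^{\nu-d}\,dw&\ls\delta(x)^{\nu-1} &&(x\in\Omega,\ 0\le\nu<1),\label{eI1}\\
\int_{\Omega(x,r)}|y-w|^{1-d}\,dy&\ls r &&(x,w\in\R^d),\label{eI2}\\
\int_{\Omega(x,r)}\delta(y)^{\nu-1}\,dy&\ls r^{d-1+\nu} &&(x\in\R^d,\ 0<\nu<1).\label{eI3}
\end{align}

Fix $\chi_0\in C_c^\infty(B(0,2))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B(0,1)$, and put
$\chi_{x,r}(y)=\chi_0((y-x)/r)$. The functions $\eta_{x,j}=\chi_{x,2^{j+1}}-\chi_{x,2^j}$,
$j\in\mathbb Z$, add up to $1$ on $\R^d\setminus\{x\}$, and $\eta_{x,j}$ is supported in
$\{y:2^j\le|y-x|\le2^{j+2}\}$.

For $x\in\overline\Omega$ and $p\in[2,\infty)$ define
\[
E_p(u;x,r)=r^{-d/p}\,\big\|\,|u|+r|\nabla u|\,\big\|_{L_p(\Omega(x,r))}\in[0,\infty].
\]
We abbreviate this to $E_p(r)$ when $u$ and $x$ are clear. The Sobolev, trace and Morrey
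inequalities take the form
\begin{align}
\|u\|_{L_q(\Omega(x,r))}&\ls r^{d/q}\,E_p(2r) &&(q=\tfrac{pd}{d-1}),\label{eSob}\\
\|u\|_{L_p(\Gamma(x,r))}&\ls r^{(d-1)/p}\,E_p(2r),\label{eTr}\\
\sup_{\Omega(x,r)}|u|+r^{\nu}\,[u]_{\nu,\Omega(x,r)}&\ls E_p(2r) &&(\nu=1-\tfrac dp>0).\label{eMor}
\end{align}
They follow from the global inequalities on $\Omega$, applied to $\chi_{x,r}u$ or
$\chi_{x,r}|u|^p$, and H\"older's inequality.

By the Fredholm alternative $\cA\colon H^1_0(\Omega)\to H^{-1}(\Omega)$ is an isomorphism.
The adjoint form $\fa^*$ has coefficients $\bC^*,\overline\bc,\overline\bb,\overline{c_0}$
and satisfies the same hypotheses as $\fa$. If $\gamma^\#$ is its lifting, then
$\fb(\varphi,\psi)=\fa(\gamma\varphi,\gamma^\#\psi)$. Hence $\fb^*$ and $\cN^*$ are the boundary
form and the Dirichlet-to-Neumann operator of $\fa^*$.

Finally, if $g$ is real and Lipschitz and $u,h\in H^1(\Omega)$, then the product rule gives
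\begin{equation}\label{eLeib}
\fa(gu,h)-\fa(u,gh)=\int_\Omega F_g\cdot\nabla\overline h+\int_\Omega f_g\,\overline h,
\end{equation}
where
\begin{equation}\label{eFf}
F_g=u\,\bC\nabla g\qquad\mbox{and}\qquad f_g=\big(u\,(\bc-\bb)-\bC\nabla u\big)\cdot\nabla g .
\end{equation}

\section{Elliptic regularity}\label{S3}

In this section $V$ is one of the spaces $H^1_0(\Omega)$ and $H^1(\Omega)$. We quote the
following classical theorem.

\begin{thm}\label{tclass}
Let $u\in V$ and $F\in L_2(\Omega)^d$. Suppose
$\int_\Omega\bC\nabla u\cdot\nabla\overline h=\int_\Omega F\cdot\nabla\overline h$ for all $h\in V$.
\begin{enumerate}
\item If $q\in[2,\infty)$ and $F\in L_q(\Omega)^d$, then $u\in W^{1,q}(\Omega)$ and
$\|\nabla u\|_q\ls\|F\|_q$.
\item If $V=H^1_0(\Omega)$, $\nu\in(0,\kappa]$ and $F\in C^\nu(\Omega)^d$, then
$u\in C^{1+\nu}(\Omega)$ and $\|u\|_{C^{1+\nu}}\ls\|F\|_{C^\nu}$.
\end{enumerate}
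\end{thm}

For Statement~(a) with complex coefficients see \cite{AQ}, and for $V=H^1(\Omega)$ also
\cite{DK} Corollary~2.5. Statement~(b) is the global Schauder estimate for strongly elliptic
systems, see \cite{GM} Chapter~5, applied to the real system for the real and imaginary parts
of $u$. Both statements are used on each of the finitely many components of $\Omega$.

We first add the lower-order terms. For $\nu\in(0,1)$ and $f\in L_1(\Omega)$ put
\[
\|f\|_{(\nu)}=\sup_{x\in\R^d,\ r>0}\ r^{1-d-\nu}\int_{\Omega(x,r)}|f| .
\]
H\"older's inequality gives $\|f\|_{(\nu)}\ls\|f\|_{d/(1-\nu)}$.

\begin{prop}\label{pglob}\mbox{}
\begin{enumerate}
\item Let $q\in[2,\infty)$, $M\ge0$ and $u\in V$. Suppose $|\fa(u,h)|\le M\,\|h\|_{W^{1,q'}}$ for all
$h\in V$. Then $\|u\|_{W^{1,q}}\ls M+\|u\|_{H^1}$.
\item Let $\nu\in(0,\kappa]$, $F\in C^\nu(\Omega)^d$ and $\|f\|_{(\nu)}<\infty$. Then there is a
unique $v\in H^1_0(\Omega)$ with $\cA v=f-\divv F$, and
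$\|v\|_{C^{1+\nu}}\ls\|F\|_{C^\nu}+\|f\|_{(\nu)}$. If also $f\in L_2(\Omega)$, then
\begin{equation}\label{eGreen}
\fa(v,h)=\int_\Omega F\cdot\nabla\overline h+\int_\Omega f\,\overline h
+\int_\Gamma n\cdot(\bC\nabla v-F)\,\overline{\Tr h}\qquad(h\in H^1(\Omega)).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a). Suppose $u\in W^{1,p}(\Omega)$, and let $2\le p<s\le q$ with $\frac1p-\frac1s\le\frac1d$.
Since $W^{1,p}\subset L_s$ and $W^{1,s'}\subset L_{p'}$, the lower-order terms of $\fa(u,h)$ are
$\ls\|u\|_{W^{1,p}}\|h\|_{W^{1,s'}}$. So
\[
\Big|\int_\Omega\bC\nabla u\cdot\nabla\overline h\Big|\ls(M+\|u\|_{W^{1,p}})\,\|h\|_{W^{1,s'}}
\qquad(h\in V).
\]
The left hand side depends only on $\nabla h$, so Poincar\'e's inequality allows us to replace
$\|h\|_{W^{1,s'}}$ by $\|\nabla h\|_{s'}$. The Hahn--Banach theorem and
Theorem~\ref{tclass}(a) now give $\|u\|_{W^{1,s}}\ls M+\|u\|_{W^{1,p}}$. Finitely many such
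steps lead from $2$ to $q$.

(b). Let $G_f(x)=-|S^{d-1}|^{-1}\int_\Omega\frac{x-y}{|x-y|^d}\,f(y)\,dy$, so that
$-\divv G_f=f$. If $|x-x'|=r$, then summation over dyadic annuli gives
\begin{align*}
|G_f(x)-G_f(x')|&\ls\int_{\Omega(x,2r)}\frac{|f(y)|\,dy}{|x-y|^{d-1}}
+\int_{\Omega(x',3r)}\frac{|f(y)|\,dy}{|x'-y|^{d-1}}
+r\int_{\Omega\setminus B(x,2r)}\frac{|f(y)|\,dy}{|x-y|^{d}}\\
&\ls r^\nu\,\|f\|_{(\nu)} .
\end{align*}
The supremum is bounded in the same way, so $\|G_f\|_{C^\nu(\Omega)}\ls\|f\|_{(\nu)}$. The
equation reads $\cA v=-\divv\widetilde F$ with $\widetilde F=F+G_f$. It has a unique solution in
$H_0^1(\Omega)$, and Statement~(a) with $q=d/(1-\nu)$ gives
$\|v\|_{W^{1,q}}\ls\|\widetilde F\|_{C^\nu}$. Put $f_1=\bc\cdot\nabla v+c_0v$. Then
$\|\bb v\|_{C^\nu}+\|f_1\|_{(\nu)}\ls\|v\|_{W^{1,q}}$ and
$\divv\bC\nabla v=\divv(\widetilde F-\bb v-G_{f_1})$. Now apply Theorem~\ref{tclass}(b).

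Finally, (\ref{eGreen}) is the divergence theorem for the field $\bC\nabla v+\bb v-F$, which is
continuous on $\overline\Omega$ and has divergence $f_1-f\in L_2(\Omega)$. (To reduce to smooth
fields, localise, translate and mollify.)
\end{proof}

Local estimates follow by taking a cut-off function for $g$ in (\ref{eLeib}).
Fix $\theta_0\in(0,\frac\pi2)$ so small that
$\RRe\, e^{i\theta}\bC\xi\cdot\overline\xi\ge\frac\mu2|\xi|^2$ whenever $|\theta|\le\theta_0$.

\begin{lemma}\label{lloc}
Let $x\in\overline\Omega$, $r\in(0,R]$, $\chi=\chi_{x,r}$ and $u\in H^1(\Omega)$.
\begin{enumerate}
\item If $|\theta|\le\theta_0$, then
$\frac\mu4\,\|\chi\nabla u\|_2^2-\RRe\,e^{i\theta}\fa(u,\chi^2u)\ls r^{-2}\,\|u\|_{L_2(\Omega(x,2r))}^2$.
\item Let $p\in[2,\infty)$, $q=\frac{pd}{d-1}$ and $\psi\in L_2(\Gamma)$. Suppose $\chi u\in V$ and
$\fa(u,\chi h)=\int_\Gamma\psi\,\chi\,\overline{\Tr h}$ for all $h\in V$. Then
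\[
E_q(r)\ls E_p(4r)+r^{1-(d-1)/p}\,\|\psi\|_{L_p(\Gamma(x,2r))} .
\]
\item Suppose $u$ is harmonic on $\Omega(x,2r)$ and $\Tr u=0$ on $\Gamma(x,2r)$. Then
\[
\sup_{\Omega(x,r)}\big(|u|+r|\nabla u|\big)+r^{1+\kappa}\,[\nabla u]_{\kappa,\Omega(x,r)}
\ls r^{-d/2}\,\|u\|_{L_2(\Omega(x,2r))} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Apart from $\chi^2\bC\nabla u\cdot\nabla\overline u$, the integrand of $\fa(u,\chi^2u)$ is
supported in $B(x,2r)$ and is $\ls r^{-1}|u|\,|\chi\nabla u|+r^{-2}|u|^2$. Use ellipticity and
Young's inequality.

(b). By (\ref{eLeib}),
\[
\fa(\chi u,h)=\int_\Omega F_\chi\cdot\nabla\overline h+\int_\Omega f_\chi\overline h
+\int_\Gamma\chi\,\psi\,\overline{\Tr h}\qquad(h\in V).
\]
Define $s\in(1,p]$ by $\frac1s=\frac1q+\frac1d$. Then $W^{1,q'}(\Omega)$ embeds in
$L_{s'}(\Omega)$, and its traces lie in $L_{p'}(\Gamma)$. By (\ref{eSob}) and H\"older's
inequality each of $\|F_\chi\|_q$, $\|f_\chi\|_s$ and $\|\chi u\|_{H^1}$ is
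$\ls r^{d/q-1}E_p(4r)$. So Proposition~\ref{pglob}(a) yields
\[
\|\nabla(\chi u)\|_q\ls r^{d/q-1}E_p(4r)+\|\psi\|_{L_p(\Gamma(x,2r))}.
\]
Multiply by $r^{1-d/q}=r^{1-(d-1)/p}$ and add (\ref{eSob}).

(c). It suffices to prove this with $2r$ replaced by $Lr$, in both hypothesis and conclusion,
for some large fixed $L$. Indeed, one then applies that version to the balls $B(y,r/L)$ with
$y\in\Omega(x,r)$. Put $M=r^{-d/2}\|u\|_{L_2(\Omega(x,Lr))}$ and $q=d/(1-\kappa)$.
Statement~(a) gives $E_2(Lr/2)\ls M$. If $L$ is large enough, then finitely many applications of
Statement~(b), with $V=H^1_0(\Omega)$ and $\psi=0$, give $E_q(4r)\ls M$. By (\ref{eMor}) this
bounds $\sup|u|+r^\kappa[u]_\kappa$ on $\Omega(x,2r)$, and therefore
\[
\|F_\chi\|_{C^\kappa}+\|f_\chi\|_q\ls r^{-1-\kappa}M .
\]
Since $\chi u\in H^1_0(\Omega)$ and $\cA(\chi u)=f_\chi-\divv F_\chi$, Proposition~\ref{pglob}(b)
gives $[\nabla u]_{\kappa,\Omega(x,r)}\ls r^{-1-\kappa}M$. The mean of $r|\nabla u|$ over
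$\Omega(x,r)$ is $\ls M$, hence so is its supremum.
\end{proof}

\section{The harmonic lifting}\label{S4}

We first estimate $\gamma\varphi$ away from the support of $\varphi$.

\begin{lemma}\label{loff}
Let $0\ne\varphi\in H^{1/2}(\Gamma)$ and $x\in\overline\Omega\setminus\supp\varphi$. Put
$r=\frac14\dist(x,\supp\varphi)$ and $u=\gamma\varphi$. Then
\[
\sup_{\Omega(x,r)}\big(|u|+r|\nabla u|\big)+r^{1+\kappa}\,[\nabla u]_{\kappa,\Omega(x,r)}
\ls r^{1-d}\,\|\varphi\|_{L_1(\Gamma)} .
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Omega(x,2r))$ with $\|f\|_2=1$, and let $v\in H^1_0(\Omega)$ satisfy
$\fa^*(v,h)=(f,h)_{L_2(\Omega)}$ for all $h\in H^1_0(\Omega)$. We use Hardy's inequality
$\|h/\delta\|_2\ls\|h\|_{H^1}$ on $H^1_0(\Omega)$ twice. Since $\delta\le6r$ on $\supp f$, it gives
$\|f\|_{H^{-1}}\ls r$ and hence $\|v\|_{H^1}\ls r$. It then gives
$\|v\|_{L_2(\Omega(w,2r))}\ls r^2$ for all $w\in\Gamma$.

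If $w\in\supp\varphi$, then $f=0$ on $\Omega(w,2r)$. So Lemma~\ref{lloc}(c) for $\fa^*$ shows that
$|\nabla v(w)|\ls r^{1-d/2}$. Since $\fa^*(v,u)=\overline{\fa(u,v)}=0$, formula (\ref{eGreen}) for
$\fa^*$ yields
\[
|(f,u)_{L_2(\Omega)}|=\Big|\int_\Gamma n\cdot\bC^*\nabla v\;\overline\varphi\Big|
\ls r^{1-d/2}\,\|\varphi\|_1 .
\]
Thus $\|u\|_{L_2(\Omega(x,2r))}\ls r^{1-d/2}\|\varphi\|_1$. Now apply Lemma~\ref{lloc}(c) to $u$.
\end{proof}

\begin{prop}\label{pmaj}
The map $\gamma$ extends to a bounded operator from $L_1(\Gamma)$ into $L_1(\Omega)$.
If $\varphi\in L_1(\Gamma)$, then $\gamma\varphi\in C^1(\Omega)$ and
\begin{equation}\label{emaj}
\frac{|(\gamma\varphi)(x)|}{\delta(x)}+|(\nabla\gamma\varphi)(x)|
\ls\int_\Gamma\frac{|\varphi(w)|}{|x-w|^d}\,dw\qquad(x\in\Omega).
\end{equation}
\end{prop}

\begin{proof}
Let $x\in\Omega$. In the situation of Lemma~\ref{loff} the left hand side of (\ref{emaj}) is
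$\ls r^{-d}\|\varphi\|_1$. This is immediate if $\delta(x)\ge r$. Otherwise integrate $\nabla u$
along the segment from $x$ to a nearest point of $\Gamma$, where $u$ vanishes. For
$\varphi\in H^{1/2}(\Gamma)$ apply this to the finitely many non-zero functions
$\eta_{x,j}\varphi$ and add. This proves (\ref{emaj}) on $H^{1/2}(\Gamma)$.

By (\ref{eI2}) it follows that $\|\gamma\varphi\|_1\ls\|\varphi\|_1$, so $\gamma$ extends by
density. By (\ref{emaj}), convergence in $L_1(\Gamma)$ implies locally uniform convergence of the
liftings and their gradients. So (\ref{emaj}) extends as well.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tlift}}]
(b). By (\ref{emaj}) the operator $\gamma$ is dominated by a multiple of the kernel
\[
P(x,w)=\delta(x)\,|x-w|^{-d}\le|x-w|^{1-d}.
\]
Both $\int_\Gamma P(x,w)\,dw$ and $\int_\Omega P(x,w)\,dx$ are bounded, by (\ref{eI1}) and
(\ref{eI2}). Apply Schur's test.

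(a). The function $1-\gamma1\in H^1_0(\Omega)$ satisfies $\cA(1-\gamma1)=c_0-\divv\bb$, so it
belongs to $C^{1+\kappa}(\Omega)$ by Proposition~\ref{pglob}(b). Let $\|\varphi\|_{C^\nu}\le1$ and
$u=\gamma\varphi$. Given $x\in\Omega$, let $z\in\Gamma$ be a nearest point. Then
$|\varphi(w)-\varphi(z)|\le2|x-w|^\nu$ for all $w\in\Gamma$. Write
$u=\gamma(\varphi-\varphi(z))+\varphi(z)\,\gamma1$. Then (\ref{emaj}) and (\ref{eI1}) give
\begin{equation}\label{egrad}
|u(x)-\varphi(z)|\ls\delta(x)^\nu\qquad\mbox{and}\qquad|\nabla u(x)|\ls\delta(x)^{\nu-1}.
\end{equation}
Let $y\in\Omega$. If $|x-y|\le\delta(x)/2$, then the second bound gives
$|u(x)-u(y)|\ls|x-y|^\nu$. Otherwise $\delta(x)$ and $\delta(y)$ are at most $3|x-y|$, and the
same estimate follows from the first bound, used at $x$ and at $y$.
\end{proof}

\section{Commutator estimates}\label{S5}

We need the lemma of Krein \cite{Kre} and Lax \cite{Lax}, and include its well-known proof.

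\begin{lemma}\label{lKrein}
Let $Y$ be a normed space which is continuously embedded in a Hilbert space $H$. Let $T,T'$ be
bounded operators on $Y$ with $(Ty_1,y_2)_H=(y_1,T'y_2)_H$ for all $y_1,y_2\in Y$. Then
$\|Ty\|_H\le\|T'T\|_{Y\to Y}^{1/2}\,\|y\|_H$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $B=T'T$ and $\|y\|_H=1$. Since $B$ is symmetric, $\|B^my\|_H^2\le\|B^{2m}y\|_H$ for all $m$.
Hence
$\|Ty\|_H^2\le\|By\|_H\le\|B^{2^m}y\|_H^{2^{-m}}\le(c\,\|y\|_Y)^{2^{-m}}\|B\|_{Y\to Y}$,
where $c$ is the norm of the embedding. Let $m\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tcom}}]
By linearity we may assume that $g$ is real.

\step1 \emph{A bounded operator on $C^\nu(\Gamma)$.}
Let $\nu\in(0,\kappa]$, $\varphi\in C^\nu(\Gamma)$ and $u=\gamma\varphi$. Define $F_g$ and $f_g$ by
(\ref{eFf}). Theorem~\ref{tlift}(a), (\ref{egrad}) and (\ref{eI3}) give
$\|F_g\|_{C^\nu}+\|f_g\|_{(\nu)}\ls\|\varphi\|_{C^\nu}$. Let $v\in H^1_0(\Omega)$ solve
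$\cA v=f_g-\divv F_g$ and define
\[
T\varphi=n\cdot(F_g-\bC\nabla v)|_\Gamma .
\]
Then $\|T\varphi\|_{C^\nu}\ls\|\varphi\|_{C^\nu}$ by Proposition~\ref{pglob}(b). The function
$T\varphi$ does not depend on $\nu$, and it depends on $g$ only through $\nabla g$.

\step2 \emph{The operator $T$ is bounded on $L_2(\Gamma)$ and extends $[\cN,M_g]$.}
Let $\varphi$ be Lipschitz. Then $u\in H^1(\Omega)$, and $\cA(gu)=f_g-\divv F_g$ by (\ref{eLeib}).
So by uniqueness
\begin{equation}\label{ev}
v=g\,\gamma\varphi-\gamma(g\varphi).
\end{equation}
Subtracting (\ref{eGreen}) from (\ref{eLeib}) gives
$\fa(\gamma(g\varphi),h)-\fa(u,gh)=(T\varphi,\Tr h)_{L_2(\Gamma)}$ for all $h\in H^1(\Omega)$, that is,
\begin{equation}\label{eform}
\fb(g\varphi,\psi)-\fb(\varphi,g\psi)=(T\varphi,\psi)_{L_2(\Gamma)}\qquad(\psi\in H^{1/2}(\Gamma)).
\end{equation}
Let $T^\#$ be the operator of Step~1 for $\fa^*$. By (\ref{eform}) and its analogue for $\fb^*$,
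\[
(T\varphi,\psi)_{L_2(\Gamma)}=-(\varphi,T^\#\psi)_{L_2(\Gamma)}
\]
for all Lipschitz $\varphi$ and $\psi$. Every element of $C^\nu(\Gamma)$ is a limit of Lipschitz
functions in the norm of $C^{\nu/2}(\Gamma)$, so this identity holds for all
$\varphi,\psi\in C^\nu(\Gamma)$. Lemma~\ref{lKrein} with $Y=C^\nu(\Gamma)$ shows that $T$ extends to
a bounded operator on $L_2(\Gamma)$, with a bound independent of $g$. The extension is the same
for all $\nu$, and $T^*=-T^\#$.

By density (\ref{eform}) holds for all $\varphi\in H^{1/2}(\Gamma)$. If $\varphi\in D(\cN)$, it says
that $g\varphi\in D(\cN)$ and $\cN(g\varphi)=g\,\cN\varphi+T\varphi$. This proves the first assertion
of the theorem and Statement~(a).

\step3 \emph{Let $w\in\Gamma$, $r>0$ and $z\in\Gamma(w,r)$. If $\varphi$ is Lipschitz and vanishes
on $\Gamma(w,16r)$, then $|(T\varphi)(z)-(T\varphi)(w)|\ls\|\varphi\|_\infty$.}

We may assume that $g(w)=0$ and $\|\varphi\|_\infty\le1$. Write $\varphi$ as the finite sum of the
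non-zero functions $\varphi_j=\eta_{w,j}\varphi$. For each of these, $s=2^j$ satisfies
$4r\le s\ls1$, and $\|\varphi_j\|_1\ls s^{d-1}$ and $\|g\varphi_j\|_1\ls s^d$. By (\ref{ev}),
\[
T\varphi_j=n\cdot\bC\,\big(\nabla\gamma(g\varphi_j)-g\,\nabla\gamma\varphi_j\big)
\qquad\mbox{on }\Gamma(w,s/4).
\]
On this set Lemma~\ref{loff} gives $|\nabla\gamma(g\varphi_j)|\ls1$,
$[\nabla\gamma(g\varphi_j)]_\kappa\ls s^{-\kappa}$ and $|\nabla\gamma\varphi_j|\ls s^{-1}$. Since $n$ and
$\bC$ are $\kappa$-H\"older continuous and $|g(z)|\le r$, we obtain
\[
|(T\varphi_j)(z)-(T\varphi_j)(w)|\ls r^\kappa+(r/s)^\kappa+r/s\ls(r/s)^\kappa .
\]
Sum over $j$.

\step4 \emph{Statements {\rm(b)} and {\rm(c)}.}
Let $\beta\in L_2(\Gamma)$ have mean zero and vanish outside $\Gamma(w,r)$. For $\varphi$ as in
Step~3, that step applied to $T^\#$ gives
$|(T\beta,\varphi)|=|(\beta,T^\#\varphi-(T^\#\varphi)(w))|\ls\|\beta\|_1\|\varphi\|_\infty$. Hence
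\begin{equation}\label{eHor}
\int_{\{z\in\Gamma\,:\,|z-w|>16r\}}|T\beta|\ls\|\beta\|_1 .
\end{equation}
The rest is the usual Calder\'on--Zygmund argument. Let $\varphi\in L_2(\Gamma)$ and $\alpha>0$. We
claim that $|\{|T\varphi|>\alpha\}|\ls\alpha^{-1}\|\varphi\|_1$, and may assume that
$\alpha>\|\varphi\|_1/|\Gamma|$. The Calder\'on--Zygmund decomposition on $\Gamma$ (\cite{CW}
Chapter~III) gives $\varphi=\varphi_0+\sum_i\beta_i$ in $L_2(\Gamma)$, where $\beta_i$ has mean zero and
vanishes outside a ball $\Gamma(w_i,r_i)$, and
\[
\alpha^{-1}\|\varphi_0\|_2^2+\alpha\sum_i|\Gamma(w_i,r_i)|+\sum_i\|\beta_i\|_1\ls\|\varphi\|_1 .
\]
Discard the balls $\Gamma(w_i,17r_i)$. The claim then follows from Chebyshev's inequality, using
the $L_2$-bound for $\varphi_0$ and (\ref{eHor}) for the $\beta_i$. This proves Statement~(c). The
Marcinkiewicz theorem gives Statement~(b) for $p\le2$, and duality with $T^\#$ gives it for $p>2$.
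\end{proof}

\section{Poisson bounds}\label{S6}

By Theorem~\ref{tlift}(b) and G\aa rding's inequality there is a $c>0$ such that
$\RRe\fb(\varphi,\varphi)+c\,\|\varphi\|_2^2\ge\frac\mu2\|\gamma\varphi\|_{H^1}^2$. So $\fb$ is closed
and sectorial, and $S_\zeta=e^{-\zeta\cN}$ is a holomorphic semigroup on $L_2(\Gamma)$. We decrease
$\theta_0$ so that it is smaller than the angle of holomorphy.

Let $t\in(0,1]$. All implicit constants below are independent of $t$. Put
\[
\varrho(z,w)=\Big(1+\frac{|z-w|}{t}\Big)^{-d}.
\]
Choose a maximal finite family of points $z_j\in\Gamma$ with mutual distances at least $t$, and a
measurable partition of $\Gamma$ into sets $Q_j\subset\Gamma(z_j,t)$. If $z\in\Gamma$ and
$l\in\mathbb N_0$, then $B(z,2^lt)$ contains $\ls2^{l(d-1)}$ of the points $z_j$. Hence
$\sum_j\varrho(z,z_j)\ls1$. One of $|z-z_j|$ and $|z_j-w|$ is at least $\frac12|z-w|$, and therefore
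\begin{equation}\label{econv}
\sum_j\varrho(z,z_j)\,\varrho(z_j,w)\ls\varrho(z,w)\qquad(z,w\in\Gamma).
\end{equation}
For each $w\in\Gamma$ define an equivalent norm on $L_2(\Gamma)$ by
\[
\|\varphi\|_{t,w}=\max_j\frac{\|\varphi\|_{L_2(Q_j)}}{\varrho(z_j,w)} .
\]

\begin{lemma}\label{lweight}
Fix $L\ge1$. Then for all $z,w\in\Gamma$ and $\varphi\in L_2(\Gamma)$ one has
\[
\|\varphi\|_{L_2(\Gamma(z,Lt))}+t^{-1/2}\,\|\gamma\varphi\|_{L_2(\Omega(z,Lt))}
\ls\varrho(z,w)\,\|\varphi\|_{t,w} .
\]
\end{lemma}

\begin{proof}
For all $x\in\Omega(z,Lt)$ and $y\in Q_j$ the kernel $P$ of Section~\ref{S4} satisfies
\[
\int_{Q_j}P(x,y')\,dy'\ls\varrho(z,z_j)\qquad\mbox{and}\qquad
\int_{\Omega(z,Lt)}P(x',y)\,dx'\ls t\,\varrho(z,z_j).
\]
Indeed, if $|z-z_j|\le2(L+1)t$, then $\varrho(z,z_j)\approx1$ and these are (\ref{eI1}) and
(\ref{eI2}). Otherwise $|x-y|\ge\frac12|z-z_j|$ and $\delta(x)\le Lt$, so that
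$P(x,y)\ls t^{1-d}\varrho(z,z_j)$. By (\ref{emaj}) and Schur's test on each $Q_j$,
\[
t^{-1/2}\,\|\gamma\varphi\|_{L_2(\Omega(z,Lt))}\ls\sum_j\varrho(z,z_j)\,\|\varphi\|_{L_2(Q_j)} .
\]
The same sum bounds $\|\varphi\|_{L_2(\Gamma(z,Lt))}$, since $\varrho(z,z_j)\approx1$ if $Q_j$ meets
$\Gamma(z,Lt)$. Now use (\ref{econv}).
\end{proof}

The next proposition is the central step.

\begin{prop}\label{pgron}
Fix $m\in\mathbb N_0$. Then $\|(t\cN)^mS_t\varphi\|_{t,w}\ls\|\varphi\|_{t,w}$ for all $w\in\Gamma$ and
$\varphi\in L_2(\Gamma)$.
\end{prop}

\begin{proof}
Let $|\theta|\le\theta_0$. Put $\varphi(s)=S_{se^{i\theta}}\varphi$ and $u(s)=\gamma\varphi(s)$, and let
$\chi=\chi_{z_j,t}$. For $s>0$ it follows from (\ref{eN}), Lemma~\ref{lloc}(a) and
Lemma~\ref{lweight} that
\begin{align*}
\frac{d}{ds}\,\|\chi\varphi(s)\|_{L_2(\Gamma)}^2
&=-2\RRe\,e^{i\theta}\fa(u(s),\chi^2u(s))\\
&\ls t^{-2}\,\|u(s)\|_{L_2(\Omega(z_j,2t))}^2
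\ls t^{-1}\,\varrho(z_j,w)^2\,\|\varphi(s)\|_{t,w}^2 .
\end{align*}
Also $\|\chi\varphi\|_2\ls\varrho(z_j,w)\|\varphi\|_{t,w}$ by Lemma~\ref{lweight}, and $\chi=1$ on $Q_j$.
Integrate, divide by $\varrho(z_j,w)^2$ and take the maximum over $j$. This gives
\[
\|\varphi(s)\|_{t,w}^2\ls\|\varphi\|_{t,w}^2+\frac1t\int_0^s\|\varphi(\tau)\|_{t,w}^2\,d\tau .
\]
The left hand side is continuous on $[0,\infty)$. So Gronwall's lemma yields
$\|S_\zeta\varphi\|_{t,w}\ls\|\varphi\|_{t,w}$ whenever $|\arg\zeta|\le\theta_0$ and $|\zeta|\le2t$.
Now apply Cauchy's formula for the $m$-th derivative on the circle $|\zeta-t|=t\sin\theta_0$.
\end{proof}

\begin{prop}\label{psup}
The operator $S_t$ is bounded from $L_2(\Gamma)$ into $C^\nu(\Gamma)$ for some $\nu>0$, and
\[
|(S_t\varphi)(z)|\ls t^{-(d-1)/2}\,\varrho(z,w)\,\|\varphi\|_{t,w}
\qquad(z,w\in\Gamma,\ \varphi\in L_2(\Gamma)).
\]
\end{prop}

\begin{proof}
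Denote the right hand side by $M$. Put $\varphi_m=(t\cN)^mS_t\varphi$ and $u_m=\gamma\varphi_m$. By
(\ref{eN}),
\begin{equation}\label{echain}
\fa(u_m,h)=t^{-1}\,(\varphi_{m+1},\Tr h)_{L_2(\Gamma)}\qquad(h\in H^1(\Omega)).
\end{equation}
Let $p_i=2(\frac d{d-1})^i$. We show by induction on $i\in\mathbb N_0$ that
\begin{equation}\label{eind}
E_{p_i}(u_m;z,Lt)\ls M\qquad\mbox{for all }m\in\mathbb N_0\mbox{ and }L\ge1,
\end{equation}
with constants that depend on $i$, $m$ and $L$.

Lemma~\ref{lweight} and Proposition~\ref{pgron} give
$\|\varphi_m\|_{L_2(\Gamma(z,Lt))}\ls t^{(d-1)/2}M$ and $\|u_m\|_{L_2(\Omega(z,Lt))}\ls t^{d/2}M$ for
all $m$ and $L$. Then Lemma~\ref{lloc}(a) and (\ref{echain}) give
$\|\nabla u_m\|_{L_2(\Omega(z,Lt))}^2\ls t^{d-2}M^2$. This is (\ref{eind}) for $i=0$. Next,
Lemma~\ref{lloc}(b) with $V=H^1(\Omega)$ and $\psi=t^{-1}\varphi_{m+1}$, followed by (\ref{eTr}), gives
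\[
E_{p_{i+1}}(u_m;z,Lt)\ls E_{p_i}(u_m;z,4Lt)+E_{p_i}(u_{m+1};z,4Lt).
\]
This completes the induction. Choose $i$ with $p_i>d$. Then (\ref{eMor}) applied to $u_0$ proves
the pointwise bound, and it bounds the H\"older seminorm of $S_t\varphi$ on each $\Gamma(z,t)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tpoi}}]
Let $t\in(0,1]$. Apply Proposition~\ref{psup} to $\fa$ and to $\fa^*$. By the Riesz representation
theorem there are continuous maps $z\mapsto e_z$ and $z\mapsto e_z^\#$ from $\Gamma$ into
$L_2(\Gamma)$ such that
\[
(S_t\varphi)(z)=(\varphi,e_z)_{L_2(\Gamma)}\qquad\mbox{and}\qquad
(S_t^*\varphi)(z)=(\varphi,e_z^\#)_{L_2(\Gamma)} .
\]
If $\varphi$ vanishes outside $Q_j$, then $\|\varphi\|_{t,z_j}=\|\varphi\|_2$. So the same proposition
gives
\[
\|e_z\|_{L_2(Q_j)}+\|e_z^\#\|_{L_2(Q_j)}\ls t^{-(d-1)/2}\,\varrho(z,z_j).
\]
For all $s\ge0$ one has $(S_{2t+s}\varphi)(z)=(\varphi,S_t^*S_s^*e_z)_{L_2(\Gamma)}$. Hence $S_{2t+s}$
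has the continuous kernel
\[
K_{2t+s}(z,w)=(S_s\,e_w^\#,e_z)_{L_2(\Gamma)} .
\]
Take $s=0$. By (\ref{econv}),
\[
|K_{2t}(z,w)|\le\sum_j\|e_z\|_{L_2(Q_j)}\,\|e^\#_w\|_{L_2(Q_j)}\ls t^{-(d-1)}\,\varrho(z,w).
\]
This is the Poisson bound for times in $(0,2]$. Finally take $t=1$, and let $\omega\ge0$ be such
that $\|S_s\|_{2\to2}\le e^{\omega s}$ for all $s\ge0$. Then $|K_\tau(z,w)|\ls e^{\omega\tau}$ for
all $\tau\ge2$. Since $\Gamma$ is bounded, $\tau^{d-1}(1+|z-w|/\tau)^d\ls e^\tau$ for these $\tau$.
So the theorem holds with $\omega_0=\omega+1$.
\end{proof}

\end{document}
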